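\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Lo}{\mathsf L}
\newcommand{\zz}{\mathbf z}
\newcommand{\qq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
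\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Exponential mixing for the hyperbolic $P(\Phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the renormalised wave equation
\[
\partial_t^2u+\gamma\partial_tu+(1-\Delta)u+\wick{P'(u)}=\sqrt{2\gamma}\,\dot W
\]
on the two-dimensional torus, where $\dot W$ is space-time white noise. Its Gibbs measure $\mu$ is known to be invariant and ergodic. For every defocusing polynomial $P$ and every $\gamma>0$, we prove that the law of the solution issued from $\mu$-almost any point converges to $\mu$ exponentially fast in the dual-Lipschitz norm. We also prove exponential convergence of the Markov semigroup in $L^2(\mu)$. Both estimates hold for the Galerkin approximations, uniformly in the number of modes.
\end{abstract}

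\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the equation
\begin{equation}\label{eq}
\partial_t^2u+\gamma\partial_tu+(1-\Delta)u+\wick{P'(u)}=\sqrt{2\gamma}\,\dot W,\qquad x\in\T^2 .
\end{equation}
Here $\gamma>0$, and $P$ is a real polynomial of even degree $2m\ge4$ with positive leading coefficient. The process $W$ is a cylindrical Wiener process in $L^2(\T^2)$, and the colons denote Wick ordering. Equation \eqref{eq} is the underdamped Langevin dynamics of the Euclidean $P(\Phi)_2$ field. It is called the hyperbolic $P(\Phi)_2$ model, or the canonical stochastic quantisation of that field \cite{RSS}.

The flow $y(t)=[u(t),\dot u(t)]$ takes values in $\HH=H^{-s}\times H^{-1-s}$, where $s>0$ is arbitrary and fixed. Let $\mu$ be the Gibbs measure, that is, the product of the $P(\Phi)_2$ measure and spatial white noise. The flow is defined for $\mu$-almost every initial point and preserves $\mu$; see Section~\ref{s:ex}. We write $\PP_t\psi(y)=\E_y\psi(y(t))$ and $(\psi,\mu)=\int\psi\,d\mu$.

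\begin{mt}
There are $\varkappa>0$ and a function $C\in L^2(\mu)$ such that, for $\mu$-almost every $y\in\HH$,
\begin{equation}\label{main1}
|\PP_t\psi(y)-(\psi,\mu)|\le C(y)e^{-\varkappa t}
\end{equation}
simultaneously for all $t\ge0$ and all $\psi:\HH\to\R$ with $\sup|\psi|+\operatorname{Lip}(\psi)\le1$. Moreover, for every $\psi\in L^2(\mu)$ and $t\ge0$,
\begin{equation}\label{main2}
\|\PP_t\psi-(\psi,\mu)\|_{L^2(\mu)}\le2e^{-\lambda t}\|\psi-(\psi,\mu)\|_{L^2(\mu)},\qquad\lambda=\frac{c\,\gamma}{(1+\gamma)^2},
\end{equation}
where $c>0$ depends only on $P$.
\end{mt}

No smallness or convexity is required of $P$. The dependence of $\lambda$ on $\gamma$ is of the same order as for the linear equation.

Let us place the theorem among earlier results. When the noise is regular in space, solutions of damped wave equations have finite energy and much is known. Barbu and Da Prato \cite{BD} proved uniqueness of the stationary measure under a smallness condition. Martirosyan \cite{Mar} removed that condition and obtained exponential mixing for subcubic nonlinearities in three dimensions. The cubic equation has since been treated with bounded localised noise \cite{LWXZZ} and with degenerate white noise \cite{LL}. These works use the energy to control large solutions. Solutions of \eqref{eq} are distributions, and their energy is infinite.

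For the parabolic counterpart of \eqref{eq}, Tsatsoulis and Weber \cite{TW} proved exponential convergence in total variation. They used the strong Feller property and bounds independent of the initial point, neither of which is available for wave equations. Bauerschmidt and Dagallier \cite{BaDa} proved a logarithmic Sobolev inequality for the $\Phi^4_2$ and $\Phi^4_3$ measures.

The local theory for two-dimensional wave equations with space-time white noise is due to Gubinelli, Koch and Oh \cite{GKO}. Almost sure global existence and invariance of $\mu$ were proved in \cite{GKOT,ORT}. In dimension one, where no renormalisation is needed, Tolomeo \cite{Tol1} proved unique ergodicity for the cubic equation, and Seong \cite{Seong} proved exponential ergodicity for the sine-Gordon equation. Forlano and Tolomeo \cite{FT} proved unique ergodicity for the cubic equation on $\T^2$ with a noise slightly smoother than white. The work closest to ours is that of Tolomeo \cite{Tol2}. He showed that $\mu$ is ergodic for \eqref{eq}, and that it is the only stationary measure in a large class defined by an integrability condition. That argument is qualitative. To our knowledge, no rate of convergence was known for \eqref{eq}, even for $P(u)=u^4$.

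There are two obstacles. First, no Lyapunov function is known for \eqref{eq}. The pathwise bounds of \cite{GKOT}, which concern the cubic nonlinearity, grow doubly exponentially in time. Second, the flow does not regularise. Already for $P=0$, the transition probabilities are singular with respect to $\mu$. Hence an estimate such as \eqref{main2} cannot be applied to the law of a solution issued from a point, and \eqref{main1} needs a separate argument.

We overcome the second obstacle with the idea of \cite{Mar}. One compares a solution with an intermediate process, in whose equation the low Fourier modes of the nonlinear term are replaced by those of the given solution. The difference of the two then feels only the high modes of the nonlinearity. These are small by compactness, so the damping brings the processes together without any smoothing. This is a Foia\c{s}--Prodi estimate, and the replacement is an admissible shift in the Girsanov theorem.

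We adapt this construction in two ways. The intermediate process starts from an independent sample of $\mu$, so that it becomes stationary after the change of measure. The difference of the initial points is then as rough as the points themselves, and we control its effect through the Wick powers of the two linear evolutions. Also, the number of replaced modes is random and depends on time. A solution-dependent regularisation scale in a Girsanov shift was used before in \cite{FT,Tol2}.

The role of the Lyapunov function is played by \eqref{main2}. We prove this estimate by the hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. It is known that Bochner's formula gives dimension-free hypocoercive estimates when the Hessian of the potential is bounded below; see \cite{CLW}. For infinite-dimensional equations with regular potentials, see \cite{EG}. In our case the lower bound of the Hessian diverges as the cutoff is removed. We show, by Nelson's argument \cite{Nel}, that its negative part nevertheless has uniformly bounded exponential moments of every order. A logarithmic Sobolev inequality then absorbs it. Finally, a renewal inequality in $L^2(\mu)$ combines the two ingredients and gives \eqref{main1}.

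The restriction to almost every initial point is used to obtain bounds on solutions from stationarity. We make no claim about the remaining points, or about stationary measures singular with respect to $\mu$.

Section~\ref{s:2} contains the precise statements and the scheme of the proof. Section~\ref{s:3} gives the $L^2$ estimate, and Section~\ref{s:4} treats the intermediate process. The proof is completed in Section~\ref{s:5}. Some standard facts are proved in the appendix.

\subsection*{Notation}

The torus $\T^2=(\R/2\pi\mathbb Z)^2$ carries the normalised Lebesgue measure. All functions are real, and $\jb k=(1+|k|^2)^{1/2}$. We fix
\[
\delta=\frac1{12m}.
\]

\noindent $W^{r,q}$ is the space with norm $\|(1-\Delta)^{r/2}f\|_{L^q}$. We write $H^r=W^{r,2}$, with norm $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_0$. The norm of $\HH^r=H^r\times H^{r-1}$ is $|\cdot|_r$. Thus $\HH=\HH^{-s}$.

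\noindent $\Pi_M$, for real $M\ge1$, is the projection to the frequencies $|k|\le M$, and $E_N=\Pi_NL^2$.

\noindent $S(t)$ is the flow of $\partial_t^2u+\gamma\partial_tu+(1-\Delta)u=0$. There are $C_0,b>0$, depending only on $\gamma$, such that
\begin{equation}\label{lin}
|S(t)y|_r\le C_0e^{-2bt}|y|_r,\qquad t\ge0,\ r\in\R .
\end{equation}

\noindent For $\psi:\HH\to\R$ we put $|\psi|_L=\sup|\psi|+\operatorname{Lip}(\psi)$. The dual-Lipschitz distance is
\[
|\mu_1-\mu_2|_L^*=\sup_{|\psi|_L\le1}|(\psi,\mu_1)-(\psi,\mu_2)| .
\]

\noindent Constants $C,c>0$ may depend on $P,\gamma,s$. They never depend on time or on the Galerkin parameter $N$.

\section{Exponential mixing}\label{s:2}

We first recall how the Gibbs measure and the flow are constructed. We then state the result in a form that includes the Galerkin approximations, and reduce it to two estimates.

\subsection{Existence and uniqueness of solutions}\label{s:ex}

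Let $\nu_0$ be the centred Gaussian measure with covariance $(1-\Delta)^{-1}$, and let $\mu_0$ be its product with spatial white noise. We use the same symbols for their projections to $E_N$ and $E_N^2$. Put $c_N=\sum_{|k|\le N}\jb k^{-2}$. For $u\in E_N$, set $\wick{u^j}=H_j(u;c_N)$, where $H_j(\cdot\,;c)$ is the Hermite polynomial with variance $c$. This defines $\wick{Q(u)}$ for every polynomial $Q$ by linearity. We write $\wick{Q(u)}_N$ when the cutoff has to be shown.

The next three lemmas are standard in substance; see \cite{Nel,Simon,GKO}. They are proved in the appendix in the form we need.

\begin{lemma}\label{l:wick}
Let $Z$ have law $\nu_0$, and let $\alpha=\delta/(4m)$. For $j\le2m$, $p\ge4$ and $1\le M\le N$,
\begin{align*}
\bigl(\E\|\wick{(\Pi_NZ)^j}_N\|_{W^{-\delta,4}}^p\bigr)^{1/p}&\le Cp^m,\\
\bigl(\E\|\wick{(\Pi_NZ)^j}_N-\wick{(\Pi_MZ)^j}_M\|_{W^{-\delta,4}}^p\bigr)^{1/p}&\le Cp^mM^{-\alpha}.
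\end{align*}
\end{lemma}

\begin{lemma}\label{l:nelson}
Let $Q$ be a polynomial of even degree at most $2m$ with positive leading coefficient, and let $\eta>0$. There are measurable functions $\Theta_N:E_N\to\R_+$ such that
\[
\sup_N\int e^{a\Theta_N}d\nu_0<\infty\quad\text{for every }a>0,
\]
and, for each $u\in E_N$,
\[
\wick{Q(u)}=q_1+q_2,\qquad q_1\ge-\Theta_N(u),\qquad\|q_2\|_{W^{-\delta,4}}\le\eta .
\]
\end{lemma}

\begin{lemma}\label{l:prod}
For $0\le k\le2m$,
\[
\|qf_1\cdots f_k\|_{-\delta}\le C\|q\|_{W^{-\delta,4}}\prod_{i=1}^k\|f_i\|_{1-2\delta}.
\]
\end{lemma}

Lemma~\ref{l:nelson} implies Nelson's bound: for $Q$ as in that lemma,
\begin{equation}\label{nelson}
\sup_N\int\exp\Bigl(-\int_{\T^2}\wick{Q(u)}_N\,dx\Bigr)\nu_0(du)<\infty .
\end{equation}
Define
\[
V_N(u)=\int_{\T^2}\wick{P(\Pi_Nu)}_N\,dx+\text{const},\qquad\varrho_N=e^{-V_N},
\]
with the constant chosen so that $\int\varrho_N\,d\nu_0=1$. By \eqref{nelson} and Jensen's inequality, this constant is bounded in $N$. By Lemma~\ref{l:wick} and \eqref{nelson}, $\varrho_N$ converges in every $L^p(\nu_0)$, $p<\infty$, to a function $\varrho>0$. The Gibbs measure is $\mu=\varrho\mu_0$. We also put $\nu_N=\varrho_N\nu_0$ on $E_N$ and $\mu_N=\varrho_N\mu_0$ on $E_N^2$.

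The Galerkin approximation of \eqref{eq} is the following equation in $E_N$:
\begin{equation}\label{gal}
\ddot u+\gamma\dot u+(1-\Delta)u+F_N(u)=\sqrt{2\gamma}\,\Pi_N\dot W,\qquad F_N(u)=\Pi_N\wick{P'(u)} .
\end{equation}
It is the Langevin equation for the coercive polynomial potential
\[
U_N(u)=\tfrac12\|u\|_1^2+V_N(u).
\]
It is therefore globally well posed and preserves $\mu_N$. Its semigroup is denoted by $\PP_t^N$.

Following \cite{DPD}, write a solution of \eqref{gal} as $u=z+v$, where $z$ solves the linear equation ($P=0$) with the same noise and the same initial point. Put $\zz=(\wick{z^i})_{0\le i<2m}$. For a tuple $\qq=(q_i)_{0\le i<2m}$, set
\[
|\qq|=\sum_i\|q_i\|_{W^{-\delta,4}},\qquad\FF(\qq,v)=\sum_i\frac1{i!}\,q_iP^{(i+1)}(v).
\]
The binomial formula for Hermite polynomials gives $\wick{P'(z+v)}=\FF(\zz,v)$. By Lemma~\ref{l:prod}, there is $C_1\ge1$ such that
\begin{multline}\label{lip}
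\|\FF(\qq,v)-\FF(\qq',v')\|_{-\delta}\\
\le C_1\bigl(1+\|v\|_{1-2\delta}+\|v'\|_{1-2\delta}\bigr)^{2m}\bigl(|\qq-\qq'|+|\qq'|\,\|v-v'\|_{1-2\delta}\bigr).
\end{multline}
Duhamel's formula and \eqref{lin} give
\[
|[v,\dot v](t)|_{1-\delta}\le C_0\int_0^te^{-2b(t-r)}\|F_N(u(r))\|_{-\delta}\,dr .
\]
Suppose that the initial law is $\mu_N$. Then $u(r)$ has law $\nu_N$ for every $r$. Lemma~\ref{l:wick} and the $L^2$ bound on $\varrho_N$ imply
\begin{equation}\label{vbound}
\sup_{t\ge0}\E\|v(t)\|_{1-\delta}^p\le C_p,\qquad\E\sup_{t\le T}|[v,\dot v](t)|_{1-\delta}\le C_T .
\end{equation}

Now let $y$ have law $\mu_0$ and be independent of $W$, and let $z$ solve the linear equation without cutoff. The process $[z,\dot z]$ is stationary and continuous in $\HH$. By Lemma~\ref{l:wick}, the tuples $\zz_N$ built from $\Pi_Nz$ converge in $L^1(\Omega\times(0,T);(W^{-\delta,4})^{2m})$ for each $T$. We call the limit $\zz$.

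\begin{definition}
A \emph{solution} of \eqref{eq} is a process $y(t)=[z,\dot z](t)+[v,\dot v](t)$ such that, almost surely, $[v,\dot v]\in C(\R_+;\HH^{1-2\delta})$ and
\[
[v,\dot v](t)=-\int_0^tS(t-r)\bigl[0,\FF(\zz(r),v(r))\bigr]\,dr,\qquad t\ge0 .
\]
\end{definition}

Since $\mu$ and $\mu_0$ are equivalent, the definition applies equally when $y$ has law $\mu$.

\begin{theorem}\label{t:ex}
Equation \eqref{eq} has a unique solution. The solutions $y^N(t)$ of \eqref{gal} issued from $\Pi_Ny$ converge to it in probability in $C([0,T];\HH)$, for each $T$. If $y$ has law $\mu$, then $y(t)$ is a stationary Markov process with semigroup $\PP_t$.
\end{theorem}

This result is not new; see \cite{GKOT,ORT,Tol2}. A short proof covering our $P$ and $\gamma$ is in the appendix. By Fubini's theorem, it defines the law $\PP_t^*\delta_y$ of $y(t)$ for $\mu$-almost every $y$ and all $t\ge0$.

\subsection{Main result and scheme of its proof}\label{s:scheme}

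For integers $n\ge0$, put
\[
d_n(y)=\sup_{t\ge n}|\PP_t^*\delta_y-\mu|_L^* .
\]

\begin{theorem}\label{t:main}
Inequality \eqref{main2} holds, and there are $C,\kappa>0$ such that
\begin{equation}\label{main3}
\|d_n\|_{L^2(\mu)}\le Ce^{-\kappa n},\qquad n\ge0 .
\end{equation}
Both inequalities also hold for $(\PP_t^N,\mu_N)$, with constants independent of $N$.
\end{theorem}

The Main Theorem follows with $\varkappa=\kappa/2$ and $C(y)=\sum_{n\ge0}e^{\kappa(n+1)/2}d_n(y)$.

\medskip
\noindent\emph{Scheme of the proof.} We prove the theorem for \eqref{gal}, and remove the cutoff in Section~\ref{s:limit}. From here until that section, \emph{$N$ is fixed and omitted from the notation}. Thus $\mu,\nu,\varrho,V,U,F,\PP_t,d_n$ refer to \eqref{gal}, and $W$ is a standard Brownian motion in $E_N$. Inequality \eqref{main2} is proved in Section~\ref{s:3}.

Fix $y\in E_N^2$, and let $y'$ be a random point with law $\mu$, independent of $W$. We denote the underlying probability by $\Pp_y$, put $\Pp_\mu=\int\Pp_y\,\mu(dy)$, and let $\GG_t$ be the filtration generated by $y'$ and $W$. Let $u=z+v$ be the solution issued from $y$. Let $z'$ be the linear solution issued from $y'$, with the same noise, and let $\zz'$ be the tuple of its Wick powers. Define the continuous adapted processes
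\begin{equation}\label{K}
\begin{split}
K(t)&=C_1\bigl(2+2\|v(t)\|_{1-\delta}\bigr)^{2m}\bigl(e^{bt}|\zz(t)-\zz'(t)|+|\zz'(t)|\bigr),\\
M(t)&=\bigl(AK(t)\bigr)^{1/\delta},\qquad A=1+2C_0/b .
\end{split}
\end{equation}
Note that $K\ge1$, because the first entry of $\zz'$ is $1$. The \emph{intermediate process} $\tilde y=[\tilde u,\partial_t\tilde u]$ is the solution of
\begin{equation}\label{inter}
\partial_t^2\tilde u+\gamma\partial_t\tilde u+(1-\Delta)\tilde u+F(\tilde u)+\Pi_{M(t)}\bigl(F(u)-F(\tilde u)\bigr)=\sqrt{2\gamma}\,\dot W,\quad\tilde y(0)=y' .
\end{equation}
It always approaches $y(t)$, but the required Girsanov shift may be large. We give up the comparison at the stopping time
\begin{equation}\label{tau}
\tau=\inf\Bigl\{t\ge0:\int_0^tK(r)^4dr\ge\Lambda e^{bt}\Bigr\},
\end{equation}
where $\Lambda\ge1$ is a parameter. The outcome of a failed comparison is described by the positive operators
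\[
T_if(y)=\E_y\bigl[\one_{\{i-1\le\tau<i\}}f(y(i))\bigr],\qquad i\ge1 .
\]

\begin{theorem}\label{t:two}
Let $\kappa=\min(\lambda/4,b/16)$. There are $\Lambda\ge1$ and an integer $\ell\ge1$, independent of $N$, for which the following statements hold.

\noindent\textup{(Recurrence.)} In the operator norm of $L^2(\mu)$,
\begin{equation}\label{rec}
\sum_{i\ge1}e^{\kappa(2i+\ell)}\|T_i\PP_{\ell+i}\|\le\tfrac12 .
\end{equation}

\noindent\textup{(Exponential squeezing.)} For each $n\ge2$ there is a function $r_n$ such that
\begin{equation}\label{squeeze}
d_n\le r_n+\sum_{1\le i\le n/2}T_id_{n-i},\qquad\|r_n\|_{L^2(\mu)}\le Ce^{-\kappa n}.
\end{equation}
\end{theorem}

Let us deduce \eqref{main3} for the Galerkin system. We have $d_n\le2$, and we set $d_n=2$ for $n<0$. The Markov property gives $d_{n+k}\le\PP_kd_n$ for all integers $n$ and $k\ge0$. In particular,
\[
d_{n-i}\le\PP_{\ell+i}\,d_{n-2i-\ell}.
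\]
For a fixed $n_*$, the number $a_*=\sup_{n\le n_*}e^{\kappa n}\|d_n\|_{L^2(\mu)}$ is finite. By \eqref{squeeze} and \eqref{rec}, it satisfies $a_*\le C+a_*/2$. Hence $a_*\le2C$ for every $n_*$, which is \eqref{main3}.

\subsection{Law of large numbers and central limit theorem}

The following consequence concerns the equation without cutoff. It applies to observables such as $\int\wick{u^j}\,dx$, which are not continuous on $\HH$.

\begin{corollary}
Let $y(t)$ be the stationary solution of \eqref{eq}, and let $\psi\in L^2(\mu)$ have mean zero. Then
\[
\E\Bigl|\frac1t\int_0^t\psi(y(r))\,dr\Bigr|^2\le\frac4{\lambda t}\|\psi\|_{L^2(\mu)}^2 .
\]
Moreover, $t^{-1/2}\int_0^t\psi(y(r))\,dr$ converges in law to a centred Gaussian variable with variance $2\int_0^\infty(\psi\,\PP_r\psi,\mu)\,dr$.
\end{corollary}

\begin{proof}
The first assertion follows by integrating the correlation bound given by \eqref{main2}. That bound also shows that the process is ergodic, and that $\psi$ is the image of $-\int_0^\infty\PP_r\psi\,dr$ under the $L^2(\mu)$ generator. For a stationary ergodic Markov process, every function in the range of the generator satisfies the central limit theorem with the stated variance \cite[Theorem 2.1]{Bha}.
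\end{proof}

\section{Large time estimates of solutions}\label{s:3}

Here we prove \eqref{main2} for the Galerkin system. All constants $C,c$ in this section depend only on $P$. The symbol $\nabla$ denotes the gradient on $E_N$ with respect to the $L^2(\T^2)$ scalar product.

\subsection{Logarithmic Sobolev and Poincar\'e inequalities}

Put $D=(1-\Delta)^{-1/2}\nabla$ and
\[
\EE(f)=\int\|Df\|^2d\nu\le\int\|\nabla f\|^2d\nu .
\]
In the variable $(1-\Delta)^{1/2}u$, the measure $\nu_0$ is a standard Gaussian and $D$ is the usual gradient. We shall use the entropy inequality
\begin{equation}\label{young}
\int\Theta f^2d\pi\le\Ent_\pi(f^2)+\Bigl(\int f^2d\pi\Bigr)\log\int e^\Theta d\pi,
\end{equation}
valid for any probability measure $\pi$.

We need the following inequalities with constants uniform in $N$. The proof uses the classical ground state transformation \cite{Rosen} and a tightening argument in the spirit of \cite{Aida,RW}.

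\begin{proposition}\label{p:lsi}
For every bounded Lipschitz function $f$ on $E_N$,
\begin{align}
\Ent_\nu(f^2)&\le4\EE(f)+C\int f^2d\nu,\label{lsi}\\
\Var_\nu(f)&\le C\EE(f).\label{poinc}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\mathcal N=D^*D$ be the number operator in $L^2(\nu_0)$. Since $\int\wick{u^j}dx$ lies in the $j$th Wiener chaos,
\[
\mathcal NV=\int_{\T^2}\wick{Q_1(u)}\,dx,\qquad Q_1(r)=rP'(r).
\]
Assume that $\int f^2d\nu=1$, and put $g=fe^{-V/2}$, so that $\int g^2d\nu_0=1$. Integration by parts and Gross's inequality \cite{Gross} give
\begin{align*}
\EE(f)&=\int\bigl\|Dg+\tfrac12gDV\bigr\|^2d\nu_0\\
&\ge\int\|Dg\|^2d\nu_0+\tfrac12\int g^2\,\mathcal NV\,d\nu_0
\ge\tfrac12\Ent_{\nu_0}(g^2)+\tfrac12\int g^2\,\mathcal NV\,d\nu_0 .
\end{align*}
On the other hand, $\Ent_\nu(f^2)=\Ent_{\nu_0}(g^2)+\int Vg^2d\nu_0$. Using \eqref{young}, we obtain
\[
\Ent_\nu(f^2)-4\EE(f)\le\int(V-2\mathcal NV)g^2d\nu_0-\Ent_{\nu_0}(g^2)\le\log\int e^{V-2\mathcal NV}d\nu_0 .
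\]
The polynomial $2Q_1-P$ has degree $2m$ and positive leading coefficient. By \eqref{nelson}, the right-hand side is bounded uniformly in $N$. This proves \eqref{lsi}.

\emph{Step 2.} Let $f\ge0$ satisfy $\nu(f=0)\ge1/2$ and $\int f^2d\nu=1$. We claim that $\EE(f)\ge c$. We may assume that $\EE(f)\le1$. Then \eqref{lsi} provides $a\ge2$, depending only on $P$, such that $\int_{\{f>a\}}f^2d\nu\le1/2$. The function $f_1=\min(f/a,1)$ satisfies
\[
\int f_1^2d\nu\ge\frac1{2a^2},\qquad\EE(f_1)\le\EE(f).
\]
For $R\ge1$, put $g=f_1\min\{1,(2-V/R)_+\}$. Since $\varrho$ is bounded in $L^2(\nu_0)$, the function $g$ vanishes on a set of $\nu_0$-measure at least $c_0>0$. The Gaussian Poincar\'e inequality therefore gives
\[
c_0\int g^2d\nu_0\le\Var_{\nu_0}(g)\le\int\|Dg\|^2d\nu_0\le2e^{2R}\EE(f)+2R^{-2}\int\|DV\|^2d\nu_0 .
\]
By Lemma~\ref{l:wick}, both $V$ and $\|DV\|=\|F(u)\|_{-1}$ are bounded in $L^2(\nu_0)$. As $g=f_1$ on $\{V\le R\}$, it follows that $\int f_1^2d\nu_0\le C(e^{2R}\EE(f)+R^{-2})$. By the Cauchy--Schwarz inequality and $f_1\le1$,
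\[
\frac1{2a^2}\le\int f_1^2\varrho\,d\nu_0\le C\bigl(e^{2R}\EE(f)+R^{-2}\bigr)^{1/2}.
\]
Choosing $R$ large proves the claim. To obtain \eqref{poinc}, subtract a median from $f$, and apply the claim to the positive and negative parts after normalising them.
\end{proof}

\subsection{An elliptic estimate}

Let
\[
\Lo=\nabla^*\nabla=-\tr\nabla^2+\nabla U\cdot\nabla
\]
in $L^2(\nu)$. Since $U$ is smooth, $\Lo$ is essentially self-adjoint on $C_c^\infty(E_N)$; see \cite[Section 3.2]{BGL}. By \eqref{poinc}, it has a bounded inverse on functions of mean zero. The Hessian $\nabla^2\phi$ is measured in the Hilbert--Schmidt norm.

\begin{proposition}\label{p:ell}
For every $\phi$ in the domain of $\Lo$,
\begin{equation}\label{ell}
\|\nabla\phi\|_{L^2(\nu)}+\|\nabla^2\phi\|_{L^2(\nu)}\le C\|\Lo\phi\|_{L^2(\nu)} .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $\phi\in C_c^\infty$. The bound on $\nabla\phi$ follows from \eqref{poinc} and the identity
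\[
\int\|\nabla\phi\|^2d\nu=\int(\phi-(\phi,\nu))\,\Lo\phi\,d\nu .
\]

By Lemma~\ref{l:prod}, $|\int qh^2dx|\le C\|q\|_{W^{-\delta,4}}\|h\|_1^2$. Apply Lemma~\ref{l:nelson} with $Q=P''$ and with $\eta$ equal to the reciprocal of this constant. For all $u,h\in E_N$ we get
\[
\nabla^2U(u)(h,h)=\|h\|_1^2+\int_{\T^2}\wick{P''(u)}\,h^2dx\ge-\Theta(u)\|h\|^2 .
\]
Bochner's formula now yields
\begin{equation}\label{bochner}
\begin{split}
\int\|\nabla^2\phi\|^2d\nu&=\int(\Lo\phi)^2d\nu-\int\nabla^2U(\nabla\phi,\nabla\phi)\,d\nu\\
&\le\int(\Lo\phi)^2d\nu+\int\Theta\|\nabla\phi\|^2d\nu .
\end{split}
\end{equation}
The function $f=\|\nabla\phi\|$ is bounded and Lipschitz, and $\|Df\|\le\|\nabla^2\phi\|$ almost everywhere. Moreover, $\int e^{8\Theta}d\nu\le C$ by the Cauchy--Schwarz inequality. Apply \eqref{young} to $8\Theta$, and then \eqref{lsi}. This gives
\[
\int\Theta\|\nabla\phi\|^2d\nu\le\tfrac12\int\|\nabla^2\phi\|^2d\nu+C\int\|\nabla\phi\|^2d\nu .
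\]
Substitution in \eqref{bochner} proves \eqref{ell}.
\end{proof}

\subsection{Exponential decay in $L^2$}

\begin{proposition}\label{p:gap}
Inequality \eqref{main2} holds for \eqref{gal}, with $c$ independent of $N$ and $\gamma$.
\end{proposition}

\begin{proof}
We follow the method of \cite{DMS}. In this proof, $\|\cdot\|$ and $\jb{\cdot,\cdot}$ refer to $L^2(\mu)$, and $p=\dot u$. The generator is $\LL=\mathcal A+\gamma\mathcal S$, where
\[
\mathcal A=p\cdot\nabla_u-\nabla U\cdot\nabla_p,\qquad\mathcal S=\tr\nabla_p^2-p\cdot\nabla_p .
\]
The operator $\mathcal A$ is antisymmetric and $\mathcal S$ is symmetric. For a smooth potential, $C_c^\infty(E_N^2)$ is a core for $\LL$ in $L^2(\mu)$; see \cite[Section 5.2]{HN}.

Let $\bar f(u)$ be the Gaussian average of $f$ in $p$, and put $f^\perp=f-\bar f$. On functions of mean zero, define
\[
Bf=p\cdot\nabla\Lo^{-1}\bar f .
\]
By \eqref{ell}, $\|Bf\|\le C\|f\|$. Let $f$ have mean zero and differ from an element of $C_c^\infty$ by a constant. We need three estimates.

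First, the Gaussian Poincar\'e inequality in $p$ gives
\begin{equation}\label{h1}
\jb{\LL f,f}=-\gamma\|\nabla_pf\|^2\le-\gamma\|f^\perp\|^2 .
\end{equation}

Second, $\phi=\Lo^{-1}\bar f$ is smooth by elliptic regularity, and
\[
(-\mathcal A+\gamma\mathcal S)Bf=\bar f-\bigl(\nabla^2\phi(p,p)-\tr\nabla^2\phi\bigr)-\gamma\,p\cdot\nabla\phi .
\]
The last two terms have zero average in $p$. Their norms are $\sqrt2\|\nabla^2\phi\|$ and $\gamma\|\nabla\phi\|$. Integrating by parts and using \eqref{ell}, we find
\begin{equation}\label{h2}
\jb{Bf,\LL f}\ge\|\bar f\|^2-C(1+\gamma)\|\bar f\|\,\|f^\perp\| .
\end{equation}

Third, let $J=\overline{pf}$. Bessel's inequality gives $\|J\|\le\|f^\perp\|$, and Gaussian integration by parts gives $\overline{\LL f}=-\nabla^*J$. The function $\chi=\Lo^{-1}\nabla^*J$ satisfies $\|\nabla\chi\|^2=\jb{J,\nabla\chi}$, so that $\|\nabla\chi\|\le\|J\|$. Hence
\begin{equation}\label{h3}
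|\jb{B\LL f,f}|=|\jb{\nabla\chi,J}|\le\|f^\perp\|^2 .
\end{equation}

Set
\[
\Phi(f)=\tfrac12\|f\|^2-\varepsilon\jb{Bf,f},\qquad\varepsilon=\frac{c_1\gamma}{(1+\gamma)^2}.
\]
If $c_1=c_1(P)$ is small, then $\frac14\|f\|^2\le\Phi(f)\le\frac34\|f\|^2$. Moreover, \eqref{h1}--\eqref{h3} and Young's inequality give
\begin{align*}
\jb{\LL f,f}-\varepsilon\jb{Bf,\LL f}-\varepsilon\jb{B\LL f,f}
&\le-\bigl(\gamma-C\varepsilon(1+\gamma)^2\bigr)\|f^\perp\|^2-\tfrac\varepsilon2\|\bar f\|^2\\
&\le-\tfrac\varepsilon2\|f\|^2 .
\end{align*}
Both sides are continuous in the graph norm, so this holds for every $f$ of mean zero in the domain of $\LL$. For such $f$,
\[
\frac d{dt}\Phi(\PP_tf)\le-\frac{2\varepsilon}3\Phi(\PP_tf),
\]
and therefore $\|\PP_tf\|\le\sqrt3\,e^{-\varepsilon t/3}\|f\|$. The general case follows by density.
\end{proof}

\section{Stability of solutions}\label{s:4}

We now study the intermediate process. Equation \eqref{inter} can be read as \eqref{gal} with $W$ replaced by $W+\int_0^th(r)\,dr$, where
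\begin{equation}\label{h}
h(t)=(2\gamma)^{-1/2}\,\Pi_{M(t)}\bigl(F(\tilde u(t))-F(u(t))\bigr).
\end{equation}

\subsection{The Foia\c{s}--Prodi estimate}

The following statement is the counterpart of Proposition~4.1 in \cite{Mar}. It holds path by path.

\begin{proposition}\label{p:fp}
Equation \eqref{inter} has a unique global adapted solution. For all $t\ge0$,
\begin{align}
|\tilde y(t)-y(t)-S(t)(y'-y)|_{1-2\delta}&\le e^{-bt},\label{fp1}\\
\|h(t)\|&\le CK(t)^2e^{-bt}.\label{fp2}
\end{align}
\end{proposition}

\begin{proof}
Write $\tilde u=z'+v+w$. The left-hand side of \eqref{fp1} is then $|[w,\dot w](t)|_{1-2\delta}$, and \eqref{inter} is equivalent to
\[
\ddot w+\gamma\dot w+(1-\Delta)w+(I-\Pi_{M(t)})G=0,\qquad w(0)=\dot w(0)=0,
\]
where
\[
G=F(\tilde u)-F(u)=\Pi_N\bigl(\FF(\zz',v+w)-\FF(\zz,v)\bigr).
\]
This is a finite-dimensional ordinary differential equation whose coefficients are adapted, measurable in time, and locally Lipschitz in $w$. It has a unique maximal solution, which is adapted.

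Consider the largest initial time interval on which \eqref{fp1} holds. On this interval, \eqref{lip} and \eqref{K} give
\begin{equation}\label{G}
\|G(t)\|_{-\delta}\le K(t)e^{-bt}.
\end{equation}
By the choice of $M(t)$,
\[
\|(I-\Pi_{M(t)})G(t)\|_{-2\delta}\le M(t)^{-\delta}\|G(t)\|_{-\delta}\le A^{-1}e^{-bt}.
\]
Duhamel's formula and \eqref{lin} then yield
\[
|[w,\dot w](t)|_{1-2\delta}\le\frac{C_0}A\int_0^te^{-2b(t-r)}e^{-br}dr\le\frac{C_0}{Ab}e^{-bt}\le\tfrac12e^{-bt}.
\]
By continuity, the solution is global, and \eqref{fp1} and \eqref{G} hold for all $t$. Finally, \eqref{fp2} follows from \eqref{G} and the inequality $\|\Pi_MG\|\le(2M)^\delta\|G\|_{-\delta}$.
\end{proof}

\subsection{Controlling the cost of the intermediate process}

The weight $e^{bt}$ in \eqref{K} is affordable because the Wick powers of the two linear solutions approach each other exponentially fast.

\begin{proposition}\label{p:cost}
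There is $C$, independent of $\Lambda$, such that
\begin{align}
\Pp_\mu\{i-1\le\tau<i\}&\le C\Lambda^{-1}e^{-bi/2},\qquad i\ge1,\label{tail}\\
\int_j^\infty\one_{\{t\le\tau\}}\|h(t)\|^2dt&\le C\Lambda e^{-bj},\qquad j=0,1,\dots\label{cost}
\end{align}
The second inequality holds $\Pp_y$-almost surely, for every $y$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose for the moment that $y$ and $y'$ are independent with law $\mu_0$. Then $z(t)$ and $z'(t)$ are jointly Gaussian, and each has law $\nu_0$. Their cross-covariance is the covariance of their common stochastic convolution. Hence
\[
\E\,z(t,x)z'(t,x')=\sum_{|k|\le N}\theta_k(t)\jb k^{-2}e^{ik\cdot(x-x')},
\]
where $(1-\theta_k(t))\jb k^{-2}$ is the variance of the $k$th mode of the first component of $S(t)y$. By \eqref{lin},
\[
0\le\theta_k(t)\le1,\qquad1-\theta_k(t)\le Ce^{-4bt}.
\]
Wick's formula gives, for $1\le j<2m$ and every $x$,
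\begin{multline*}
\E\bigl|(1-\Delta)^{-\delta/2}(\wick{z^j}-\wick{(z')^j})(t,x)\bigr|^2\\
=2\,j!\sum_{|k_1|,\dots,|k_j|\le N}\frac{1-\theta_{k_1}(t)\cdots\theta_{k_j}(t)}{\jb{k_1+\dots+k_j}^{2\delta}\jb{k_1}^2\cdots\jb{k_j}^2}\le Ce^{-4bt}.
\end{multline*}
Here we used $1-\prod_l\theta_{k_l}\le\sum_l(1-\theta_{k_l})$ and the summation bound \eqref{sum} of the appendix. By Gaussian hypercontractivity and Minkowski's inequality, all moments of $e^{bt}|\zz(t)-\zz'(t)|$ are bounded uniformly in $t$ and $N$. The same is true of $|\zz'(t)|$, by Lemma~\ref{l:wick}.

\emph{Step 2.} The density of $\mu\otimes\mu$ with respect to $\mu_0\otimes\mu_0$ is bounded in $L^2$. The bounds of Step~1 therefore persist under $\Pp_\mu$. Together with \eqref{vbound} and H\"older's inequality, they give $\sup_t\E_\mu K(t)^4\le C$. Consequently,
\[
\Pp_\mu\{i-1\le\tau<i\}\le\Pp_\mu\Bigl\{\int_0^iK^4dr\ge\Lambda e^{b(i-1)}\Bigr\}\le C\Lambda^{-1}ie^{-bi},
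\]
which implies \eqref{tail}. By \eqref{fp2} and \eqref{tau},
\[
\int_n^{n+1}\one_{\{t\le\tau\}}\|h\|^2dt\le Ce^{-2bn}\int_0^{(n+1)\wedge\tau}K^4dt\le C\Lambda e^{-bn}.
\]
Summing over $n\ge j$ proves \eqref{cost}.
\end{proof}

\section{Proof of Theorems \ref{t:two} and \ref{t:main}}\label{s:5}

\subsection{Recurrence: verification of \eqref{rec}}

We have $|T_if|\le\PP_i|f|$, so $T_i$ is a contraction in $L^2(\mu)$. Since $0\le T_i1\le1$, inequality \eqref{tail} gives
\[
\|T_i1\|_{L^2(\mu)}\le\Pp_\mu\{i-1\le\tau<i\}^{1/2}\le C\Lambda^{-1/2}e^{-bi/4}.
\]
Write
\[
T_i\PP_{\ell+i}f=(f,\mu)\,T_i1+T_i\bigl(\PP_{\ell+i}f-(f,\mu)\bigr).
\]
Proposition~\ref{p:gap} then implies
\[
\|T_i\PP_{\ell+i}\|\le C\Lambda^{-1/2}e^{-bi/4}+2e^{-\lambda(\ell+i)} .
\]
Since $2\kappa\le b/8$ and $2\kappa\le\lambda/2$, the sum in \eqref{rec} is at most
\[
C\Lambda^{-1/2}e^{\kappa\ell}+Ce^{-(\lambda-\kappa)\ell}.
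\]
We choose $\ell$ large, and then $\Lambda$ large. This proves \eqref{rec}. Both parameters are fixed from now on, and constants may depend on them.

\subsection{Exponential squeezing: verification of \eqref{squeeze}}

Fix $y$, an integer $n\ge2$, a time $t\ge n$ and a function $\psi$ with $|\psi|_L\le1$. Put $j=\lfloor n/2\rfloor$ and $\psi_0=\psi-(\psi,\mu)$.

\medskip
\noindent\emph{Step 1 (early failure).} The Markov property of $y(\cdot)$ with respect to $\GG_t$ gives
\begin{equation}\label{split}
\PP_t\psi_0(y)=\sum_{i=1}^jT_i\PP_{t-i}\psi_0(y)+\E_y\bigl[\one_{\{\tau\ge j\}}\psi_0(y(t))\bigr].
\end{equation}
As $|\PP_{t-i}\psi_0|\le d_{n-i}$, the sum is bounded in absolute value by $\sum_{i\le j}T_id_{n-i}(y)$. It remains to bound the last term, uniformly in $t\ge n$ and $\psi$.

\medskip
\noindent\emph{Step 2 (passing to the intermediate process).} Set
\[
\hat h(r)=\one_{\{r\le\tau\}}h(r),\qquad\hat W(r)=W(r)+\int_0^r\hat h .
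\]
Let $\hat y$ be the solution of \eqref{gal} issued from $y'$ and driven by $\hat W$. By pathwise uniqueness, $\hat y=\tilde y$ up to time $\tau$. Using \eqref{fp1}, \eqref{lin} and $\E|y'|_{-s}\le C$, we obtain
\begin{equation}\label{step2}
\E_y\bigl[\one_{\{\tau\ge j\}}|\psi_0(y(t))-\psi_0(\hat y(t))|\bigr]\le C(1+|y|_{-s})e^{-bn}+2\Pp_y\{j\le\tau<\infty\}.
\end{equation}

\medskip
\noindent\emph{Step 3 (change of measure).} By \eqref{cost}, $\int_0^\infty\|\hat h\|^2dr\le C$ almost surely. The Girsanov theorem provides a probability $\Q$, equivalent to $\Pp_y$ and equal to it on $\GG_0$, under which $\hat W$ is a $\GG_t$-Brownian motion. Under $\Q$, the process $\hat y$ is thus a stationary solution of \eqref{gal} with law $\mu$, and it is Markov with respect to $\GG_t$.

The density of $\Pp_y$ with respect to $\Q$ on $\GG_r$ is
\[
R_r=\exp\Bigl(\int_0^r\hat h\cdot d\hat W-\frac12\int_0^r\|\hat h\|^2\Bigr).
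\]
By It\^o's isometry and \eqref{cost},
\[
\E_\Q R_\infty^2\le C,\qquad\E_\Q(R_\infty-R_j)^2\le\E_\Q R_j^2\cdot\bigl(\exp(Ce^{-bj})-1\bigr)\le Ce^{-bj}.
\]
Since $\{\tau\ge j\}\in\GG_j$, we have
\begin{multline*}
\E_y\bigl[\one_{\{\tau\ge j\}}\psi_0(\hat y(t))\bigr]
=\E_\Q\bigl[R_j\one_{\{\tau\ge j\}}\PP_{t-j}\psi_0(\hat y(j))\bigr]\\
+\E_\Q\bigl[(R_\infty-R_j)\one_{\{\tau\ge j\}}\psi_0(\hat y(t))\bigr].
\end{multline*}
Under $\Q$, the point $\hat y(j)$ has law $\mu$. The Cauchy--Schwarz inequality and Proposition~\ref{p:gap} therefore give
\begin{equation}\label{step3}
\begin{split}
\bigl|\E_y[\one_{\{\tau\ge j\}}\psi_0(\hat y(t))]\bigr|&\le C\|\PP_{t-j}\psi_0\|_{L^2(\mu)}+Ce^{-bj/2}\\
&\le C\bigl(e^{-\lambda n/2}+e^{-bn/4}\bigr).
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 4 (conclusion).} Combine \eqref{split}--\eqref{step3}, and take the supremum over $t\ge n$ and $\psi$. We obtain the first inequality in \eqref{squeeze}, with
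\[
r_n(y)=C(1+|y|_{-s})e^{-\kappa n}+2\Pp_y\{j\le\tau<\infty\}.
\]
The function $|y|_{-s}$ is bounded in $L^2(\mu)$ uniformly in $N$. By \eqref{tail}, the $L^2(\mu)$ norm of the last term is at most
\[
2\Pp_\mu\{j\le\tau<\infty\}^{1/2}\le Ce^{-bj/4}\le Ce^{-\kappa n}.
\]
This completes the proof of Theorem~\ref{t:two}. As explained in Section~\ref{s:scheme}, Theorem~\ref{t:main} follows for the Galerkin system.

\subsection{Removing the cutoff}\label{s:limit}

We restore the index $N$. Since $\varrho_N\to\varrho$ in $L^1(\nu_0)$ and $\Pi_Ny\to y$ in $\HH$, we have $|\mu_N-\mu|_L^*\to0$. By Theorem~\ref{t:ex}, for each $T$ the functions
\[
\epsilon_{N,T}(y)=\E_y\min\Bigl(2,\ \sup_{t\le T}|y^N(t)-y(t)|_{-s}\Bigr)
\]
tend to zero in $L^2(\mu)$.

If $|\psi|_L\le1$, then $|\PP_t^N\psi(\Pi_Ny)-\PP_t\psi(y)|\le\epsilon_{N,t}(y)$. We can therefore pass to the limit in Proposition~\ref{p:gap}, and \eqref{main2} follows for bounded Lipschitz functions. These are dense in $L^2(\mu)$, and $\PP_t$ is a contraction there by invariance. Hence \eqref{main2} holds in general.

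Finally, let $d_n^N$ denote the function $d_n$ of the Galerkin system. For $T\ge n$,
\[
\sup_{n\le t\le T}|\PP_t^*\delta_y-\mu|_L^*\le d_n^N(\Pi_Ny)+\epsilon_{N,T}(y)+|\mu_N-\mu|_L^*,
\]
and
\[
\int d_n^N(\Pi_Ny)^2\mu(dy)\le\|d_n^N\|_{L^2(\mu_N)}^2+4\|\varrho-\varrho_N\|_{L^1(\nu_0)} .
\]
Letting $N\to\infty$, and then $T\to\infty$, we obtain \eqref{main3}. This proves Theorem~\ref{t:main} and the Main Theorem.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:wick}}

If $0<a,a'<2$ and $a+a'>2$, the convolution of $\jb\cdot^{-a}$ and $\jb\cdot^{-a'}$ on $\mathbb Z^2$ is at most $C\jb\cdot^{2-a-a'}$. For $1\le j\le2m$ we have $2j\alpha\le\delta$, and so
\begin{equation}\label{sum}
\sum_{k_1,\dots,k_j}\jb{k_1+\dots+k_j}^{-2\delta}\prod_{l=1}^j\jb{k_l}^{-2+2\alpha}\le C\sum_k\jb k^{-2-\delta}<\infty .
\end{equation}
By Wick's formula, the variance of $(1-\Delta)^{-\delta/2}\wick{(\Pi_NZ)^j}_N$ at any point equals
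\[
j!\sum_{|k_1|,\dots,|k_j|\le N}\jb{k_1+\dots+k_j}^{-2\delta}\prod_l\jb{k_l}^{-2}.
\]
For the difference of the cutoffs $N$ and $M$, the variance is the same sum restricted to $\max_l|k_l|>M$. By \eqref{sum}, the two variances are bounded by $C$ and $CM^{-2\alpha}$, respectively. On the $j$th Wiener chaos, the $L^p$ norm is at most $(p-1)^{j/2}$ times the $L^2$ norm \cite{Simon}. Minkowski's inequality in $x$ completes the proof.

\subsection{Proof of Lemma \ref{l:nelson}}

Since $H_j(r;c)=c^{j/2}H_j(r/\sqrt c;1)$ and $c_M\ge1$, we have the pointwise bound
\[
\wick{Q(\Pi_Mu)}_M\ge-Cc_M^m\ge-C(1+\log M)^m .
\]
Let $M(u)$ be the least $M\in\{1,\dots,N\}$ such that
\[
\|\wick{Q(u)}_N-\wick{Q(\Pi_Mu)}_M\|_{W^{-\delta,4}}\le\eta .
\]
It exists because $M=N$ qualifies. Take $q_1=\wick{Q(\Pi_{M(u)}u)}_{M(u)}$ and $\Theta_N(u)=C(1+\log M(u))^m$.

By Lemma~\ref{l:wick} and Chebyshev's inequality, $\nu_0\{M(u)>M\}\le(Cp^mM^{-\alpha}/\eta)^p$ for all $p\ge4$. Choosing $p$ to be a small multiple of $M^{\alpha/m}$, we get
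\[
\nu_0\{M(u)>M\}\le C\exp(-cM^{\alpha/m}),
\]
uniformly in $N$. The series $\sum_M\exp\bigl(aC(1+\log(M+1))^m-cM^{\alpha/m}\bigr)$ converges for every $a$, which gives the exponential moments.

\subsection{Proof of Lemma \ref{l:prod}}

We use the fractional Leibniz rule (see \cite[Lemma 3.4]{GKO}) in the form
\[
\|fg\|_{W^{\delta,r}}\le C\|f\|_{W^{\delta,r_1}}\|g\|_{W^{\delta,r_2}},\qquad\frac1r=\frac1{r_1}+\frac1{r_2},\quad1<r,r_1,r_2<\infty .
\]
The Sobolev embedding gives $H^{1-2\delta}\subset W^{\delta,2/(3\delta)}$, and $\frac12+\frac{3k\delta}2\le\frac34$ for $k\le2m$. Hence
\[
\|\phi f_1\cdots f_k\|_{W^{\delta,4/3}}\le C\|\phi\|_\delta\prod_i\|f_i\|_{1-2\delta}.
\]
Pair this product with $q\in W^{-\delta,4}$, and take the supremum over $\|\phi\|_\delta\le1$.

\subsection{Proof of Theorem \ref{t:ex}}

The argument is a form of Bourgain's invariant measure method \cite{Bou}. Let $y$ have law $\mu_0$, and write the solution of \eqref{gal} as $\Pi_Nz+v_N$. The second bound in \eqref{vbound} says that
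\[
\E\Bigl[\varrho_N(y)\sup_{t\le T}|[v_N,\dot v_N](t)|_{1-\delta}\Bigr]\le C_T .
\]
Since $\varrho_N\to\varrho>0$, these suprema are bounded in probability.

Let $M\le N$, and consider the event on which the suprema for both $M$ and $N$ are at most $R$. On this event, \eqref{lip} gives
\begin{multline*}
\|\Pi_N\FF(\zz_N,v_N)-\Pi_M\FF(\zz_M,v_M)\|_{-2\delta}\\
\le C_R\bigl(M^{-\delta}|\zz_N|+|\zz_N-\zz_M|+|\zz_M|\,\|v_N-v_M\|_{1-2\delta}\bigr).
\end{multline*}
By Duhamel's formula and Gronwall's lemma, the distance between $[v_N,\dot v_N]$ and $[v_M,\dot v_M]$ in $C([0,T];\HH^{1-2\delta})$ is at most
\[
C_R\exp\Bigl(C_R\int_0^T|\zz_M|\,dt\Bigr)\int_0^T\bigl(M^{-\delta}|\zz_N|+|\zz_N-\zz_M|\bigr)\,dt .
\]
This tends to zero in probability as $M,N\to\infty$. Thus $[v_N,\dot v_N]$ converges in probability, and by \eqref{lip} the limit defines a solution. The same Gronwall argument gives uniqueness. Since $\Pi_N[z,\dot z]\to[z,\dot z]$ in $C([0,T];\HH)$ almost surely, the stated convergence of $y^N$ follows.

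As $\varrho_N\to\varrho$ in $L^1$, the stationary solutions of \eqref{gal} converge in law to the solution of \eqref{eq} with initial law $\mu$. The latter is therefore stationary.

It remains to check the Markov property. Let $\psi$ and $g$ be bounded Lipschitz functions on $\HH$, and let $\Gamma$ be a continuous function of the path on $[0,r]$ with $|\Gamma|\le1$. For the stationary Galerkin solution,
\[
\bigl|\E\,\Gamma(y^N)\bigl(\psi(y^N(r+t))-g(y^N(r))\bigr)\bigr|\le\|\PP_t^N\psi-g\|_{L^1(\mu_N)} .
\]
Letting $N\to\infty$ gives the same inequality for $y(\cdot)$, $\PP_t$ and $\mu$. We conclude by letting $g\to\PP_t\psi$ in $L^1(\mu)$.

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Aida} S.~Aida. Uniform positivity improving property, Sobolev inequalities, and spectral gaps. \emph{J. Funct. Anal.}, 158, 1998.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

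\bibitem{BD} V.~Barbu and G.~Da Prato. The stochastic nonlinear damped wave equation. \emph{Appl. Math. Optim.}, 46, 2002.

\bibitem{BaDa} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures. \emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem{Bha} R.~N. Bhattacharya. On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60, 1982.

\bibitem{Bou} J.~Bourgain. Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.}, 166, 1994.

\bibitem{CLW} Y.~Cao, J.~Lu, and L.~Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem{DPD} G.~Da Prato and A.~Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.}, 31, 2003.

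\bibitem{DMS} J.~Dolbeault, C.~Mouhot, and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367, 2015.

\bibitem{EG} B.~Eisenhuth and M.~Grothaus. Hypocoercivity for non-linear infinite-dimensional degenerate stochastic differential equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 12, 2024.

\bibitem{FT} J.~Forlano and L.~Tolomeo. On the unique ergodicity for a class of 2 dimensional stochastic wave equations. \emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97, 1975.

\bibitem{GKO} M.~Gubinelli, H.~Koch, and T.~Oh. Renormalization of the two-dimensional stochastic nonlinear wave equations. \emph{Trans. Amer. Math. Soc.}, 370, 2018.

\bibitem{GKOT} M.~Gubinelli, H.~Koch, T.~Oh, and L.~Tolomeo. Global dynamics for the two-dimensional stochastic nonlinear wave equations. \emph{Int. Math. Res. Not.}, 2022.

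\bibitem{HN} B.~Helffer and F.~Nier. \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}. Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{LL} R.~Liu and K.~Lu. Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise. arXiv:2608.28459, 2026.

\bibitem{LWXZZ} Z.~Liu, D.~Wei, S.~Xiang, Z.~Zhang, and J.-C. Zhao. Exponential mixing for random nonlinear wave equations: weak dissipation and localized control. arXiv:2407.15058, 2024.

\bibitem{Mar} D.~Martirosyan. Exponential mixing for the white-forced damped nonlinear wave equation. \emph{Evol. Equ. Control Theory}, 3, 2014.

\bibitem{Nel} E.~Nelson. A quartic interaction in two dimensions. In \emph{Mathematical Theory of Elementary Particles}. MIT Press, 1966.

\bibitem{ORT} T.~Oh, T.~Robert, and N.~Tzvetkov. Stochastic nonlinear wave dynamics on compact surfaces. \emph{Ann. H. Lebesgue}, 6, 2023.

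\bibitem{RW} M.~R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.}, 185, 2001.

\bibitem{Rosen} J.~Rosen. Sobolev inequalities for weight spaces and supercontractivity. \emph{Trans. Amer. Math. Soc.}, 222, 1976.

\bibitem{RSS} S.~Ryang, T.~Saito, and K.~Shigemoto. Canonical stochastic quantization. \emph{Progr. Theoret. Phys.}, 73, 1985.

\bibitem{Seong} K.~Seong. Exponential ergodicity for the stochastic hyperbolic sine-Gordon equation on the circle. \emph{J. Stat. Phys.}, 191, 2024.

\bibitem{Simon} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press, 1974.

\bibitem{Tol1} L.~Tolomeo. Unique ergodicity for a class of stochastic hyperbolic equations with additive space-time white noise. \emph{Comm. Math. Phys.}, 377, 2020.

\bibitem{Tol2} L.~Tolomeo. Ergodicity for the hyperbolic $P(\Phi)_2$-model. arXiv:2310.02190, 2023.

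\bibitem{TW} P.~Tsatsoulis and H.~Weber. Spectral gap for the stochastic quantization equation on the 2-dimensional torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54, 2018.

\end{thebibliography}
\end{document}
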